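\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Gu}{G^{\mathrm u}}
\newcommand{\Gred}{G^{\mathrm{red}}}
\newcommand{\Gss}{G^{\mathrm{ss}}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Gssu}{G^{\mathrm{ssu}}}
\newcommand{\Gscu}{G^{\mathrm{scu}}}
\newcommand{\Gtor}{G^{\mathrm{tor}}}
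\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\cl}[1]{\overline{#1(k)}^{S}_{\bullet}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\title{The strong approximation locus and the Brauer-Manin obstruction
for homogeneous spaces of connected linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=G/H$ be a homogeneous space of a connected linear group over a number field $k$, and let $S$ be a finite set of places. We study two questions that de Vries and Zhang treated for semisimple simply connected $G$. (i) For arbitrary $H$, we prove that the projection away from $S$ of the Brauer-Manin set is closed if and only if $X$ has no nonconstant invertible function over $k_v$ for any finite $v\in S$, and we compute its closure in all cases. (ii) Suppose that the semisimple part of $G$ is simply connected and satisfies strong approximation, and that $H$ is commutative or connected. We give necessary and sufficient conditions for the closure of $X(k)$ away from $S$ to be cut out by each of the groups of Brauer classes that are trivial at $S$, transcendental classes included. For commutative $H$, the sets being compared are the inverse images of a subset of a finite $\F_2$-vector space, of a quadratic hull of this subset, of its linear span, and of the whole space. Every subset containing $0$ occurs.
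\end{abstract}

\section{Introduction}

Let $X$ be a variety with a rational point over a number field $k$, and let $S$ be a nonempty finite set of places. \emph{Strong approximation away from $S$} is the density of $X(k)$ in the space $X(\A_k^S)$ of adelic points without $S$-components. It holds for affine spaces and, by the theorem of Kneser and Platonov, for semisimple simply connected groups with no $k$-simple factor that is compact at all places of $S$. When it fails, one wants to describe the closure $\overline{X(k)}^S$ of $X(k)$. In the presence of tori it is customary to prescribe only a connected component at each archimedean place outside $S$. We write $\cl X\subseteq X(\A_k^S)$ for the closure in this sense. The two closures are compared in Proposition~\ref{bullet}.

For homogeneous spaces $X=G/H$ the main tool is the Brauer-Manin set $X(\A_k)^{\br}$. Rational points were shown to be dense in its projection $\pr_S(X(\A_k)^{\br})$ by Colliot-Th\'el\`ene and Xu \cite{CTX} for semisimple simply connected $G$ and connected or finite commutative $H$, by Harari \cite{Har} for tori, and by Borovoi and Demarche \cite{BD} for connected $G$ and $H$. Demeio \cite{Demeio} treated arbitrary stabilizers by means of the \'etale-Brauer set $X(\A_k)^{\et,\br}$. (As he notes, the linear case was also obtained by Balestrieri.) All these results assume strong approximation for the simply connected group $\Gsc$ attached to $G$.

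The projection need not be closed: Demeio gave an example with $X=\Gm$. On the other hand, de Vries and Zhang \cite[Theorem~1.1]{dVZ} proved that it is closed when $G$ is semisimple and simply connected. Our first result settles the question for all connected linear groups and all stabilizers. In the statement, $\widehat U$ is the closure of a group of $S$-units in a subtorus of $G$. It is compact, and it is defined in \S\ref{sec:closed}.

\begin{thm}[Theorem \ref{closed}]\label{introclosed}
Let $X=G/H$, where $G$ is a connected linear $k$-group and $H$ is any closed $k$-subgroup. The closure of $\pr_S(X(\A_k)^{\br})$ is $\widehat U\cdot\pr_S(X(\A_k)^{\br})$. The set $\pr_S(X(\A_k)^{\br})$ is closed if and only if
\[k_v[X]^\times=k_v^\times\quad\text{for every finite place }v\in S.\]
If $\Gsc$ satisfies strong approximation away from $S\cup\Omega_\infty$, then $\cl X=\widehat U\cdot\pr_S(X(\A_k)^{\et,\br})$, and the same condition decides whether the factor $\widehat U$ can be omitted.
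\end{thm}

A second way to describe the closure is to pair $X(\A_k^S)$ with Brauer classes that are trivial at $S$. There are two natural groups of such classes:
\[\br_SX=\ker\Big(\br X\to\prod_{v\in S}\br X_{k_v}\Big),\qquad
\br'_SX=\{\beta\in\br X\mid \beta(x)=0\text{ for all }v\in S,\ x\in X(k_v)\}.\]
Their algebraic parts are denoted by $\br_{1,S}X$ and $\br'_{1,S}X$. In fact $\br_SX=\br_{1,S}X$ (Lemma~\ref{BrS}), so the resulting closed sets form a single chain
\begin{equation}\label{chain}
\cl X\subseteq X(\A_k^S)^{\br'_S}\subseteq X(\A_k^S)^{\br'_{1,S}}\subseteq X(\A_k^S)^{\br_S}.
\end{equation}
The two ends agree for tori, by Harari and Voloch \cite{HV}, and for connected stabilizers when $S$ contains no archimedean place, by Demeio \cite[\S6]{Demeio}. De Vries and Zhang introduced $\br'_S$ and found that real places in $S$ can make the inclusions strict. For semisimple simply connected $G$ and commutative $H$, their main theorem \cite[Theorem~1.2]{dVZ} decides when the first set equals the third or the fourth. They study the second set through examples, and in \cite[\S5]{dVZ} they ask for an extension to connected linear groups.

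We give this extension, for a larger class of stabilizers, and we determine every set in \eqref{chain}. Let $M$ be the largest quotient of $H$ of multiplicative type. As in \cite{BDH}, we say that $H$ is \emph{of type (ssumult)} if $\ker(H\to M)$ is connected and has no nontrivial geometric character. Commutative groups and connected groups are of this type. For a field $F\supseteq k$ put
\[A(F)=\mathbb H^0(F,[M\to\Gtor]),\]
where the maximal torus quotient $\Gtor$ of $G$ is placed in degree $0$. Let $A_v$ be $A(k_v)$ if $v$ is finite, and the group of components of $A(k_v)$ if $v$ is archimedean. There are natural maps $\delta_v\colon X(k_v)\to A_v$; concrete descriptions are given in \S\ref{sec:main}. Let $S_\R$ be the set of real places in $S$, let $r\colon A(k)\to\prod_{v\in S_\R}A_v$ be the restriction map, and set
\begin{equation}\label{VE}
\begin{gathered}
\Sha_S=\ker\Big(A(k)\to\prod_{v\notin S}A_v\Big),\qquad
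V=\Big(\prod_{v\in S_\R}A_v\Big)\Big/r(\Sha_S),\\
E=\mathrm{Im}\Big(\prod_{v\in S_\R}X(k_v)\to V\Big).
\end{gathered}
\end{equation}
Then $V$ is a finite $\F_2$-vector space and $0\in E$. We show in Lemma~\ref{quadratic} that evaluating Brauer classes at the places of $S_\R$ produces a space $\mathcal Q$ of quadratic forms on $V$, which contains all linear forms. Let $E^{\mathcal Q}$ be the set of common zeros of the forms in $\mathcal Q$ that vanish on $E$.

\begin{thm}[Theorem \ref{main}]\label{intromain}
Let $X=G/H$, where $G$ is a connected linear $k$-group whose semisimple part is simply connected and satisfies strong approximation away from $S\cup\Omega_\infty$. Suppose that $H$ is commutative, or that $H$ is of type (ssumult) and $S$ contains a finite place. Then there is a continuous surjection $\sigma\colon X(\A_k^S)^{\br_S}\to V$ such that
\[\cl X=\sigma^{-1}(E),\qquad X(\A_k^S)^{\br'_S}=\sigma^{-1}(E^{\mathcal Q}),\qquad X(\A_k^S)^{\br'_{1,S}}=\sigma^{-1}(\langle E\rangle).\]
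In particular:
\begin{itemize}
\item[(a)] $\cl X=X(\A_k^S)^{\br_S}$ if and only if
\begin{equation}\label{star}\prod_{v\in S_\R}A_v=r(\Sha_S)+\prod_{v\in S_\R}\delta_v(X(k_v));\tag{*}\end{equation}
\item[(b)] $\cl X=X(\A_k^S)^{\br'_{1,S}}$ if and only if
\begin{equation}\prod_{v\in S_\R}\langle\delta_v(X(k_v))\rangle\subseteq r(\Sha_S)+\prod_{v\in S_\R}\delta_v(X(k_v));\tag{**}\end{equation}
\item[(c)] $\cl X=X(\A_k^S)^{\br'_S}$ if and only if $E$ is the common zero set of a family of forms in $\mathcal Q$.
\end{itemize}
\end{thm}

Under the hypotheses of \cite[Theorem~1.2]{dVZ} we have $A(F)=\Ho^1(F,H)$ and $\cl X=\overline{X(k)}^S$, so (a) and (b) reduce to that theorem. The description of $X(\A_k^S)^{\br'_S}$ goes beyond \cite{dVZ} already in that case. For connected $H$, Theorem~\ref{intromain} leaves out the sets $S$ consisting of archimedean places. These are treated in Theorem~\ref{arch}, so both commutative and connected stabilizers are covered for every $S$.

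The proof uses Borovoi's auxiliary space \cite[\S4]{Bor96}, as suggested in \cite[\S5]{dVZ}. We do not try to lift Brauer-Manin points to this space. We map $X(\A_k^S)$ to a compact quotient of the adelic group of an auxiliary torus, and we use Chevalley's theorem on congruence subgroups to compute the contribution of the real places to that quotient.

We also give examples:
\begin{itemize}
\item Proposition~\ref{universal} shows that every subset $E\ni0$ of every $\F_2^d$ occurs;
\item Example~\ref{strict} shows that the three inclusions in \eqref{chain} can be strict at once;
\item Example~\ref{quaternion} shows that \eqref{star} can fail for $H=1$, so that \cite[Proposition~5.1]{dVZ} needs an additional hypothesis.
\end{itemize}
The last section discusses the hypotheses and the case that remains open.

\section{Notation and preliminaries}

We use the following notation.
\begin{itemize}
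\item $k$ is a number field, and $\Omega_\infty$ is its set of archimedean places.
\item $S$ is a nonempty finite set of places, $S_f$ and $S_\R$ are its subsets of finite and real places, and $k_{S_f}=\prod_{v\in S_f}k_v$.
\item $X(\A_k^S)_\bullet$ is obtained from $X(\A_k^S)$ by replacing each archimedean factor by its set of connected components. A subset of $X(\A_k^S)$ is \emph{saturated} if it is the inverse image of a subset of $X(\A_k^S)_\bullet$. Thus $\cl X$ is the smallest closed saturated set containing $X(k)$.
\item $\br X=\Ho^2_{\et}(X,\Gm)$ and $\br_1X=\ker(\br X\to\br\overline X)$. For $x\in X(\A_k^S)$ and $\beta\in\br X$ we put $\langle x,\beta\rangle=\sum_{v\notin S}\inv_v\beta(x_v)$. This is a locally constant function of $x$.
\item $G$ is a connected linear $k$-group, with a fixed Levi decomposition $G=\Gu\rtimes\Gred$. The derived group of $\Gred$ is $\Gss$, and its simply connected cover is $\Gsc$. We put $\Gssu=\Gu\rtimes\Gss$, $\Gscu=\Gu\rtimes\Gsc$ and $\Gtor=G/\Gssu$.
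\item $o$ is the base point of $X=G/H$. For archimedean $v$, the identity component of $G(k_v)$ is $G(k_v)^+$. Its orbits are the connected components of $X(k_v)$.
\item For a torus $R$, the character module is $\hat R$. For finite $v$, the maximal compact subgroup of $R(k_v)$ is $K_v$. For a finite set $\Sigma$ of places, $U_\Sigma(R)$ is the group of elements of $R(k)$ that lie in $K_v$ for all finite $v\notin\Sigma$.
\end{itemize}

\begin{lem}\label{BrS}
For every $k$-variety $X$ and every place $v$, the map $\br\overline X\to\br X_{\overline{k_v}}$ is injective. In particular $\br_SX=\br_{1,S}X$.
\end{lem}
\begin{proof}
A class that vanishes over $\overline{k_v}$ vanishes over a finitely generated $\overline k$-subalgebra of $\overline{k_v}$. Specialize at a $\overline k$-point of this algebra.
\end{proof}

The following facts about tori are known.

\begin{thm}\label{tori}
Let $R$ be a $k$-torus.
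\begin{itemize}
\item[(a)] For a field $F\supseteq k$ we have $\br_1R_F=\br F\oplus\Ho^2(F,\hat R)$, where the second summand consists of the classes vanishing at $1$. Evaluation identifies $\Ho^2(k_v,\hat R)$ with the group of continuous characters of finite order of $R(k_v)$.
\item[(b)] The group $R(k)$ is dense in $\prod_{v\in\Omega_\infty}R(k_v)$, and $R(\A_k^{\Omega_\infty})/R(k)\prod_vK_v$ is finite. The closure of $R(k)$ in $R(\A_k)_\bullet$ is the annihilator of $\Ho^2(k,\hat R)$.
\item[(c)] The group $U_\Sigma(R)$ is finitely generated, and its profinite completion maps isomorphically onto its closure in $R(\A_k^{\Sigma\cup\Omega_\infty})$.
\end{itemize}
\end{thm}

For (a) see \cite[Lemme~6.9]{San} and \cite[I.2.3 and I.2.13]{Mil}. The three assertions of (b) are \cite[Corollaire~3.5]{San}, \cite[Theorem~5.1]{PR} and the theorem of Harari \cite{Har} (see also \cite[Theorem~1.4]{BD}). For $\Gm$, part (c) is Chevalley's theorem \cite[Th\'eor\`eme~1]{Che}. The general case follows by passing to a splitting field, since profinite completion is exact on finitely generated abelian groups.

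\begin{thm}\label{known}
Let $Y$ be a homogeneous space of $G$, not assumed to have a rational point. Suppose that $\Gsc$ satisfies strong approximation away from $S\cup\Omega_\infty$.
\begin{itemize}
\item[(a)] \cite[Theorem~0.1 and Remark~0.3]{BD} If the geometric stabilizers are connected, then $\pr_S(Y(\A_k)^{\br})\subseteq\cl Y$.
\item[(b)] \cite[Theorem~1.1]{Demeio} The set $Y(\A_k)^{\et,\br}$ is the inverse image of the closure of $\Gscu(k_{S_f})\cdot Y(k)$ in $Y(\A_k)_\bullet$.
\end{itemize}
\end{thm}

We also need Sansuc's exact sequence, in the form of \cite[Theorem~2.8 and Remark~2.9]{BD}. Let $Y'\to Y$ be a torsor under a connected linear group $N$, where $Y$ is a smooth geometrically integral variety over a field $F$ of characteristic $0$. Then the sequence
\begin{equation}\label{sansuc}
\Hom_F(N,\Gm)\to\Pic Y\to\Pic Y'\to\Pic N\to\br Y\to\br Y'
\end{equation}
is exact. Moreover, a class in $\br_1Y'$ that vanishes at $y'\in Y'(F)$ comes from $\br Y$ if and only if it is killed by the orbit map $N\to Y'$ of $y'$.

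Two further facts will be used without comment. First, over any field $F\supseteq k$ the variety $\Gscu$ has only constant invertible functions, trivial Picard group, and Brauer group $\br F$; see \cite[Proposition~9.2.1]{CTS}. Second, a smooth surjective morphism with geometrically integral fibers is surjective on $\Oh_v$-points for almost all $v$, by the Lang-Weil estimates and Hensel's lemma. Such a morphism is therefore open on adelic points.

\section{Closedness of the projection $\pr_S(X(\A_k)^{\br})$}\label{sec:closed}

In this section $X=G/H$ with $H$ arbitrary. Let $T$ be the torus $G/\Gssu H$, and write $\phi$ for the natural maps from $G$ and from $X$ to $T$. By Rosenlicht's lemma and Hilbert's Theorem 90, $k_v[X]^\times/k_v^\times$ is the group of $k_v$-characters of $T$. Hence $k_v[X]^\times=k_v^\times$ if and only if $T$ is anisotropic over $k_v$.

Choose a central subtorus $T'$ of $\Gred$ such that $\phi\colon T'\to T$ is an isogeny. Then $\widetilde G=\Gscu\rtimes T'$ acts transitively on $X$. Let $U\subseteq U_S(T')$ be the subgroup of finite index consisting of the elements that lie in $T'(k_v)^+$ for all archimedean $v$. Its closure $\widehat U$ in $T'(\A_k^{S\cup\Omega_\infty})$ is a profinite group. It acts on $X(\A_k^S)$ through the finite components.

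\begin{prop}\label{Z}
Let $Z$ be a closed saturated set with $X(k)\subseteq Z\subseteq X(\A_k)^{\br_1}$, stable under $T'(k)$ and $\Gscu(k_{S_f})$. Then the closure of $\pr_S(Z)$ is $\widehat U\cdot\pr_S(Z)$. The set $\pr_S(Z)$ is closed if and only if $T$ is anisotropic over $k_v$ for all $v\in S_f$.
\end{prop}
\begin{proof}
By the finiteness in Theorem~\ref{tori}(b), there is a compact set $K$ with $T'(k_{S_f})=UK$. The group $\widetilde G(k_{S_f})$ has finitely many orbits on $X(k_{S_f})$, by the finiteness of local Galois cohomology \cite[\S6.4]{PR}. Let $x_1,\dots,x_s$ represent them. Then
\[X(k_{S_f})=\Gscu(k_{S_f})\cdot U\cdot\bigcup_iKx_i.\]
For each archimedean $v\in S$, choose one point in each component of $X(k_v)$. Let $Z_0$ be the set of points of $Z$ whose $S_f$-component lies in $\bigcup_iKx_i$ and whose archimedean components in $S$ are among the chosen points. Projection along a compact space is a closed map, so $\pr_S(Z_0)$ is closed.

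Since $Z$ is saturated, it remains stable when $U$ acts on the finite components only. The displayed equality therefore gives $\pr_S(Z)=U\cdot\pr_S(Z_0)$. This set is dense in $\widehat U\cdot\pr_S(Z_0)=\widehat U\cdot\pr_S(Z)$, which is closed because $\widehat U$ is compact. This proves the first assertion.

If $T$ is anisotropic at every $v\in S_f$, then $T'(k_{S_f})$ is compact and we may take it as $K$. Then $\pr_S(Z)=\pr_S(Z_0)$ is closed.

Conversely, let $\chi$ be a nontrivial character of $T$ defined over $k_w$, where $w\in S_f$. The homomorphism $\nu=\ord_w\circ\chi\colon T(k_w)\to\Z$ vanishes on $U_\emptyset(T)$, and $\nu\circ\phi$ is unbounded on $T'(k_w)$. As $T'(k_{S_f})=UK$, there is $u\in U$ with $m=\nu(\phi(u))\ne0$. Choose $n\in\widehat\Z\setminus\Z$. The point $u^n\cdot o$ lies in the closure of $\pr_S(Z)$. Suppose that it equals $\pr_S(z)$ with $z\in Z$.

Then $\phi(z)\in T(\A_k)^{\br_1}$, so the finite part of $\phi(z)$ lies in the closure of $T(k)$. Since $\prod_vK_v$ is an open subgroup of $T(\A_k^{\Omega_\infty})$, this finite part has the form $t\epsilon$, with $t\in T(k)$ and $\epsilon$ in the closure of $U_\emptyset(T)$. Thus
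\[\phi(u)^n=t\epsilon\quad\text{in }T(\A_k^{S\cup\Omega_\infty}).\]
It follows that $t\in U_S(T)$. By Theorem~\ref{tori}(c), the equality holds in $U_S(T)\otimes\widehat\Z$. Applying $\nu\otimes\widehat\Z$ gives $nm=\nu(t)\in\Z$. This is impossible, because $\widehat\Z/\Z$ is torsion-free.
\end{proof}

\begin{thm}\label{closed}
Let $X=G/H$ with $G$ connected linear and $H$ arbitrary.
\begin{itemize}
\item[(a)] Let $Z$ be $X(\A_k)^{\br}$ or $X(\A_k)^{\br_1}$. The closure of $\pr_S(Z)$ is $\widehat U\cdot\pr_S(Z)$, and $\pr_S(Z)$ is closed if and only if $k_v[X]^\times=k_v^\times$ for all $v\in S_f$.
\item[(b)] Suppose that $\Gsc$ satisfies strong approximation away from $S\cup\Omega_\infty$. Then $\cl X=\widehat U\cdot\pr_S(X(\A_k)^{\et,\br})$. This set equals $\pr_S(X(\A_k)^{\et,\br})$ if and only if $k_v[X]^\times=k_v^\times$ for all $v\in S_f$.
\end{itemize}
\end{thm}
\begin{proof}
(a) The set $Z$ is closed and saturated, and it is stable under every $k$-automorphism of $X$. For $x\in X(k_v)$, any Brauer class becomes constant under pullback along the orbit map $\Gscu_{k_v}\to X_{k_v}$ of $x$ (this is the argument of \cite[Lemma~3.1]{dVZ}). Hence $Z$ is stable under $\Gscu(\A_k)$, and Proposition~\ref{Z} applies.

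(b) The group $T'$ normalizes $\Gscu$. Theorem~\ref{known}(b) therefore shows that $Z=X(\A_k)^{\et,\br}$ satisfies the hypotheses of Proposition~\ref{Z}. It also shows that the closure of $\pr_S(Z)$ is $\cl X$.
\end{proof}

\section{Homogeneous spaces with commutative or connected stabilizers}\label{sec:main}

Throughout this section $X=G/H$, the group $\Gss$ is simply connected and satisfies strong approximation away from $S\cup\Omega_\infty$, and $H$ is of type (ssumult). For connected stabilizers, simple connectedness is no restriction: pulling back a $z$-extension of $\Gred$ replaces $G$ and $H$ by extensions by a torus. Put
\[H_1=\ker(H\to M),\qquad M_0=\ker(M\to\Gtor).\]
We will often need the condition
\begin{equation}\label{C}
S_f\neq\emptyset,\ \text{ or the semisimple part of $H_1$ is simply connected.}\tag{C}
\end{equation}
It holds for commutative $H$, since $H_1$ is then unipotent.

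We recall Borovoi's construction \cite[\S4]{Bor96}. Embed $M$ in a quasi-trivial torus $P$. Using the diagonal embeddings of $H$ and $M$, put
\[W=(G\times P)/H,\qquad R=(\Gtor\times P)/M.\]
Then $R$ is a torus, and there are natural morphisms $\pi\colon W\to X$ and $\psi\colon W\to R$ and an exact sequence
\[1\to M_0\to P\xrightarrow{\ \rho\ }R\xrightarrow{\ p\ }T\to1.\]
The map $\pi$ is a $P$-torsor, so it is surjective on $F$-points for every field $F\supseteq k$, and also on adelic points. The map $\psi$ is smooth and surjective. Its fibers $Y_z=\psi^{-1}(z)$ are homogeneous spaces of $\Gssu=\Gscu$, with geometric stabilizers conjugate to $H_1$ in $G$. A geometric fiber $\overline Y$ has only constant invertible functions, and \eqref{sansuc} gives $\Pic\overline Y=0$.

The complex $[M\to\Gtor]$ is quasi-isomorphic to $[P\to R]$, and $\Ho^1(F,P)=0$. Hence
\[A(F)=R(F)/\rho(P(F)),\qquad A_v=R(k_v)/\rho(P(k_v))R(k_v)^+\quad\text{for }v\in\Omega_\infty.\]
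We write these groups additively. The second one is killed by $2$. For $x\in X(k_v)$, we define $\delta_v(x)\in A_v$ as the class of $\psi(w)$, where $w\in W(k_v)$ is any lift of $x$. We then define $\Sha_S$, $V$ and $E$ by \eqref{VE}.

\begin{rmk}
The sequence $0\to\Ho^1(F,M_0)\to A(F)\to T(F)$ is exact, so $\Sha_S\subseteq\Ho^1(k,M_0)$. If $T=1$, or if $S$ contains all real places, then $\Sha_S$ is the kernel of $\Ho^1(k,M_0)\to\prod_{v\notin S}\Ho^1(k_v,M_0)$. If $G$ is semisimple and $H$ is commutative, then $\delta_v$ is the connecting map $X(k_v)\to\Ho^1(k_v,H)=\Ho^1(k_v,M)$.
\end{rmk}

We first compare the Brauer groups of $X$, $W$ and $R$. Put
\[L=\ker\big(\rho^*\colon\Ho^2(k,\hat R)\to\Ho^2(k,\hat P)\big)\subseteq\br_1R.\]
For a set $\Sigma$ of places, let $L_\Sigma\subseteq L$ be the subgroup of classes that vanish over $k_v$ for all $v\in\Sigma$.

\begin{lem}\label{brauer}
\begin{itemize}
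\item[(a)] For every field $F\supseteq k$, the maps $\pi^*\colon\br X_F\to\br W_F$ and $\psi^*\colon\br R_F\to\br W_F$ are injective.
\item[(b)] Let $z\in R(k)$. A class in $\br W$ comes from $\br R$ if and only if it vanishes on $\overline{Y_z}$.
\item[(c)] We have $\pi^*\br_1X=\psi^*(\br k\oplus L)$ and $\pi^*\br_SX=\psi^*(\br_Sk\oplus L_S)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For $\pi$, use \eqref{sansuc} and $\Pic P_F=0$. For $\psi$, the group $\br R_F$ injects into $\br F(R)$. The latter injects into the Brauer group of the generic fiber by the Hochschild-Serre spectral sequence, because the geometric generic fiber has only constant invertible functions and trivial Picard group.

(b) After base change along the smooth surjection $G\times P\to R$, the map $\psi$ becomes the projection $(G\times P)\times Y_1\to G\times P$. By smooth base change, the sheaves $\mathrm R^i\psi_*\mu_n$ are locally constant, and their stalks are the groups $\Ho^i(\overline Y,\mu_n)$. The Kummer sequence gives $\Ho^1(\overline Y,\mu_n)=0$ and $\Ho^2(\overline Y,\mu_n)\subseteq\br\overline Y$. Since $R$ is connected, the Leray spectral sequence yields an exact sequence
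\[\Ho^2(R,\mu_n)\to\Ho^2(W,\mu_n)\to\br\overline{Y_z}.\]
Every class in $\br W$ lifts to $\Ho^2(W,\mu_n)$ for some $n$, so (b) follows.

(c) By (b), and by (a) over $\overline k$, we have $\br_1W=\psi^*\br_1R$. The orbit map $P\to W$ of the base point, followed by $\psi$, is $\rho$. By the statement following \eqref{sansuc}, the classes in $\br_1W$ that come from $\br X$ are those in $\psi^*(\br k\oplus L)$. Their preimages are algebraic, by (a) over $\overline k$. This proves the first equality. The second follows from Lemma~\ref{BrS} and from (a) over $k_v$.
\end{proof}

Next we study the arithmetic of the fibers. The idea of using one finite place to remove their Brauer-Manin obstruction is taken from \cite[Theorem~1.7]{BD}.

\begin{lem}\label{fibers}
Let $z\in R(k)$ and $Y=Y_z$, and let $v$ be a finite place.
\begin{itemize}
\item[(a)] The set $Y(k_v)$ is nonempty.
\item[(b)] The group $\br Y/\br k$ is finite and injects into $\br\overline Y$. It is zero if the semisimple part of $H_1$ is simply connected. Given $y\in Y(k_v)$, each character of $\br Y/\br k$ has the form $\alpha\mapsto\inv_v(\alpha(y')-\alpha(y))$ for some $y'\in Y(k_v)$.
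\item[(c)] Suppose that \eqref{C} holds and that $Y$ has points at all places of $S_\R$. Then every nonempty open saturated subset of $Y(\A_k^S)$ contains a rational point.
\end{itemize}
\end{lem}
\begin{proof}
(a) This is a theorem of Borovoi: a homogeneous space of a simply connected group, whose geometric stabilizer is connected and has no nontrivial character, has points at all finite places. See \cite[Theorem~7.2]{Bor93} and \cite[Proposition~3.4]{Bor96}.

(b) The Hochschild-Serre spectral sequence gives $\br_1Y=\br k$, and \eqref{sansuc} gives $\br\overline Y\simeq\Pic\overline{H_1}$. The last group is finite, and it is zero if the semisimple part of $H_1$ is simply connected. This proves the first two assertions. By Lemma~\ref{BrS}, the group $\br Y/\br k$ also injects into $\br Y_{k_v}/\br k_v$.

Let $H_y$ be the stabilizer of $y$ in $\Gssu_{k_v}$. By \eqref{sansuc}, $\Pic H_y$ is identified with the group of classes in $\br Y_{k_v}$ that vanish at $y$. Evaluation of these classes is the composite
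\[Y(k_v)\to\Ho^1(k_v,H_y)\to\Hom(\Pic H_y,\Q/\Z),\]
by \cite[Proposition~2.9]{CTX}. The first map is surjective because $\Ho^1(k_v,\Gssu)=1$ \cite[Theorem~6.4]{PR}. The second is bijective by the theorem of Kottwitz \cite[Theorem~1.2]{Kot}, in the form of \cite[Th\'eor\`eme~9.1]{CT}. This proves the last assertion.

(c) Take a point of the given subset and complete it to a point of $Y(\A_k)$. By (b) and \eqref{C}, the completed point becomes orthogonal to $\br Y$ after changing at most one component, at a place of $S_f$. Now apply Theorem~\ref{known}(a).
\end{proof}

\subsection{Brauer-Manin pairing away from $S$ with $\br_SX$}

Consider the following subgroups of $R(\A_k)$ and their quotient:
\[J=\rho(P(\A_k))\cdot\prod_{v\in S_f}R(k_v)\cdot\prod_{v\in\Omega_\infty}R(k_v)^+,\qquad D=\overline{R(k)J},\qquad\mathcal C=R(\A_k)/D.\]
We write $\mathcal C$ additively. Observe that an open $J$-stable subset of $R(\A_k)$ that meets $D$ also meets $R(k)$.

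\begin{lem}\label{dual}
The group $\mathcal C$ is profinite. Its continuous characters are exactly the maps $z\mapsto\sum_v\inv_v\gamma(z_v)$ with $\gamma\in L_{S_f}$.
\end{lem}
\begin{proof}
By Theorem~\ref{tori}(b), the group $R(\A_k)_\bullet/\overline{R(k)}$ is profinite, and the characters defined by $\Ho^2(k,\hat R)$ separate its points. By Pontryagin duality they are all its continuous characters. The group $\mathcal C$ is a quotient of this group, so it remains to decide when the character of $\gamma\in\Ho^2(k,\hat R)$ kills $J$.

By Theorem~\ref{tori}(a), this happens if and only if $\gamma$ vanishes at the places of $S_f$ and $\rho^*\gamma$ vanishes at every place. Since $\hat P$ is a permutation module, Shapiro's lemma and the Chebotarev theorem show that the last condition means $\rho^*\gamma=0$.
\end{proof}

Let $\iota\colon\prod_{v\in S_\R}A_v\to\mathcal C$ be the natural map. The next lemma is the main step in passing from semisimple groups to general $G$. It says that $S$-units of $T$ do not contribute to the kernel of $\iota$.

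\begin{lem}\label{kernel}
The kernel of $\iota$ is $r(\Sha_S)$. Thus $\iota$ identifies $V$ with a finite subgroup of $\mathcal C$.
\end{lem}
\begin{proof}
Let $z\in R(k)$ represent an element of $\Sha_S$, and let $\gamma\in L_{S_f}$. Then $\inv_v\gamma(z)=0$ for all $v\notin S_\R$. By reciprocity, the sum over $S_\R$ is zero too. Lemma~\ref{dual} now gives $r(\Sha_S)\subseteq\ker\iota$.

Conversely, let $a=(a_v)\in\ker\iota$, and write $\A'=\A_k^{S\cup\Omega_\infty}$. By the definition of $D$, there are sequences $z_n\in R(k)$ and $b_n\in P(\A')$ such that:
\begin{itemize}
\item[(i)] $z_n\rho(b_n)\to1$ in $R(\A')$;
\item[(ii)] the class of $z_n$ in $A_v$ is $a_v$ for $v\in S_\R$, and is $0$ at the other archimedean places.
\end{itemize}

We first arrange that $p(z_n)=1$. Choose a homomorphism $s\colon T\to R$ such that $p\circ s$ is the $m$-th power map for some $m\geq1$. By (i), $p(z_n)\to1$ in $T(\A')$. So $p(z_n)$ lies in $U_S(T)$ for large $n$, and by Theorem~\ref{tori}(c) it tends to $1$ in the profinite topology of this group. Fix a torsion-free subgroup $U'\subseteq U_S(T)$ of finite index. For large $n$ we can write $p(z_n)=u_n^{2m}$ with $u_n\in U'$. Then $u_n\to1$ in the profinite topology, and hence in $T(\A')$. Replace $z_n$ by $z_ns(u_n)^{-2}$. This preserves (i). It also preserves (ii), because squares lie in $R(k_v)^+$ for archimedean $v$. Now $z_n$ lies in the torus $R_0=\ker p=P/M_0$.

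The rest is the discreteness argument of \cite[Corollary~4.4]{dVZ}. Let $y_n$ be the class of $z_n$ in $R_0(k)/\rho(P(k))=\Ho^1(k,M_0)$. For a fixed finite $v\notin S$, the subgroup $\rho(P(k_v))$ is open in $R_0(k_v)$, so $y_n$ vanishes at $v$ for large $n$. We need this to hold for all such $v$ at once.

Let $\mu=\pi_0(M_0)$. Choose a finite set $\Sigma\supseteq S\cup\Omega_\infty$ outside which $1\to M_0\to P\to R_0\to1$ extends to an exact sequence of smooth group schemes of multiplicative type. By (i), for large $n$ the class $y_n$ comes from $\Ho^1(\Oh_v,M_0)$ at every $v\notin\Sigma$. By Lang's theorem, $\Ho^1(\Oh_v,M_0)$ injects into the unramified subgroup of $\Ho^1(k_v,\mu)$. By Hermite's theorem, only finitely many classes in $\Ho^1(k,\mu)$ are unramified outside $\Sigma$. After passing to a subsequence, all $y_n$ therefore have the same image in $\Ho^1(k,\mu)$. This image vanishes at every $v\notin\Sigma$, by the previous paragraph. By the injectivity just recalled, so does every $y_n$.

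For large $n$, the class $y_n$ also vanishes at the finite places of $\Sigma\setminus S$. Together with (ii), this shows that $z_n$ represents an element of $\Sha_S$ with image $a$.
\end{proof}

For $x\in X(\A_k^S)$, choose a lift $w\in W(\A_k^S)$. Regard $\psi(w)$ as an element of $R(\A_k)$ with component $1$ at the places of $S$, and let $c(x)$ be its class in $\mathcal C$. This class does not depend on $w$, since two lifts differ by an element of $P(\A_k^S)$.

\begin{prop}\label{sigma}
The map $c$ is continuous, and $X(\A_k^S)^{\br_S}=c^{-1}(V)$. Let $\sigma\colon X(\A_k^S)^{\br_S}\to V$ be the restriction of $c$. For $z\in R(k)$, the map $\sigma$ is defined on $\pi(Y_z(\A_k^S))$ and sends this set to the class of $z$ in $V$. Every element of $V$ is the class of some $z$ with $Y_z(\A_k^S)\neq\emptyset$. In particular, $\sigma$ is surjective.
\end{prop}
\begin{proof}
Let $\gamma\in L_{S_f}$, and let $\beta\in\br_1X$ satisfy $\pi^*\beta=\psi^*\gamma$. The character of $\gamma$ takes the value $\langle x,\beta\rangle$ at $c(x)$. By Lemma~\ref{dual}, $c$ is therefore continuous. By Theorem~\ref{tori}(a), the character of $\gamma$ kills $V$ if and only if $\gamma\in L_S$. Lemma~\ref{brauer}(c) then gives $X(\A_k^S)^{\br_S}=c^{-1}(V)$.

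Let $z\in R(k)$ have class $a\in V$, and let $w\in Y_z(\A_k^S)$. Since $z\in D$, we have $c(\pi(w))+a=0$. As $2a=0$, this gives $c(\pi(w))=a$.

Finally, let $a\in V$. By Theorem~\ref{tori}(b) there is $z\in R(k)$ with class $a$ that lies in $R(k_v)^+$ for all archimedean $v\notin S$. The fiber $Y_z$ has points at these places, because $(G\times P)(k_v)^+$ maps onto $R(k_v)^+$. It has points at the finite places by Lemma~\ref{fibers}(a), and integral points at almost all of them. Hence $Y_z(\A_k^S)\neq\emptyset$.
\end{proof}

\subsection{Brauer-Manin pairing away from $S$ with $\br'_SX$}

Let $B$ be the group of classes $\beta\in\br X$ that vanish at $o$ and at every point of $X(k_v)$ for $v\in S_f$. Then $\br'_SX$ is the direct sum of $\br_Sk$ and the subgroup of $B$ of classes that also vanish on $X(k_v)$ for $v\in S_\R$. Put
\[B_0=\{\beta\in B\mid\pi^*\beta\in\psi^*\br R\}.\]
By Lemma~\ref{brauer}(c), $B_0$ contains $B\cap\br_1X$.

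\begin{lem}\label{B0}
For every $z\in R(k)$, restriction embeds $B/B_0$ in the finite group $\br Y_z/\br k$. If \eqref{C} holds, then $B=B_0$.
\end{lem}
\begin{proof}
The first assertion follows from Lemma~\ref{brauer}(b) and Lemma~\ref{fibers}(b). If the semisimple part of $H_1$ is simply connected, the target is zero. If $v\in S_f$, every class in $B$ vanishes on $Y_z(k_v)$. By Lemma~\ref{fibers}(b), its image in $\br Y_z/\br k$ is then killed by all characters.
\end{proof}

Let $\beta\in B_0$, and write $\pi^*\beta=\psi^*\gamma$ with $\gamma\in\br R$. For $a\in V$ represented by $(z_v)\in\prod_{v\in S_\R}R(k_v)$, put
\[q_\beta(a)=\sum_{v\in S_\R}\inv_v\gamma(z_v)\in\tfrac12\Z/\Z=\F_2.\]
Here $z_v$ need not lift to $W(k_v)$. When it does, $\gamma(z_v)$ is the value of $\beta$ at the corresponding point of $X(k_v)$.

\begin{lem}\label{quadratic}
The function $q_\beta$ is a well-defined quadratic form on $V$, and
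\begin{equation}\label{formula}
\langle x,\beta\rangle=q_\beta(\sigma(x))\qquad\text{for all }x\in X(\A_k^S)^{\br_S}.
\end{equation}
It vanishes on $E$ if and only if $\beta\in\br'_SX$. The forms $q_\beta$ with $\beta\in B\cap\br_1X$ are exactly the linear forms on $V$.
\end{lem}
\begin{proof}
For $b\in P(k_v)$, the class $\psi^*\gamma=\pi^*\beta$ on $W_{k_v}$ is invariant under translation by $b$. By Lemma~\ref{brauer}(a), the class $\gamma$ on $R_{k_v}$ is invariant under translation by $\rho(b)$. Hence the locally constant function
\[f\colon R(\A_k)\to\Q/\Z,\qquad f(z)=\sum_{v\notin S_f}\inv_v\gamma(z_v)\]
is $J$-invariant. Let $z\in R(k)$ and $v\in S_f$. By Lemma~\ref{fibers}(a) there is $w\in Y_z(k_v)$, so $\inv_v\gamma(z)=\inv_v\beta(\pi(w))=0$. Reciprocity gives $f(z)=0$. Therefore $f$ vanishes on $D$.

Now let $\sigma(x)=a$, let $w\in W(\A_k^S)$ lift $x$, and let $(z_v)_{v\in S_\R}$ be any representative of $a$. Consider the adelic point of $R$ equal to $\psi(w)$ outside $S$, to $z_v$ at $v\in S_\R$, and to $1$ elsewhere. Its class in $\mathcal C$ is $2a=0$, so $f$ vanishes on it. That is,
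\[\langle x,\beta\rangle+\sum_{v\in S_\R}\inv_v\gamma(z_v)=0.\]
Since $\sigma$ is surjective, this shows that $q_\beta$ is well defined and that \eqref{formula} holds.

For real $v$, the torus $R_{k_v}$ is the product of a split torus $\Gm^d$ and a torus whose group of real points is connected. Let $t_1,\dots,t_d$ be coordinates on $\Gm^d$. The group $\br\mathbb G_{m,\R}^d$ is generated by the quaternion classes $(-1,-1)$, $(-1,t_i)$ and $(t_i,t_j)$. This follows by induction from the exact residue sequence
\[0\to\br\mathbb G_{m,\R}^{d-1}\to\br\mathbb G_{m,\R}^{d}\to\Ho^1(\mathbb G_{m,\R}^{d-1},\Q/\Z),\]
whose last term is generated by the square classes of $-1,t_1,\dots,t_{d-1}$. Consequently $\inv_v\gamma$ is a polynomial function of degree at most $2$ on the $\F_2$-vector space $\pi_0(R(k_v))$. Composing with a linear section of $\prod_{v\in S_\R}\pi_0(R(k_v))\to V$, we see that $q_\beta$ has degree at most $2$. Since $q_\beta(0)=0$ and the base field is $\F_2$, it is a quadratic form.

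The values of $q_\beta$ on $E$ are the sums $\sum_{v\in S_\R}\inv_v\beta(x_v)$ with $x_v\in X(k_v)$. Taking $x_v=o$ at all places but one, we see that they all vanish if and only if $\beta\in\br'_SX$.

If $\beta$ is algebraic, then $\gamma\in L$, and $q_\beta$ is linear by Theorem~\ref{tori}(a). Conversely, a linear form on $V$ extends to a continuous character of $\mathcal C$. By Lemma~\ref{dual} it is induced by some $\gamma\in L_{S_f}$, and by Lemma~\ref{brauer}(c) this $\gamma$ corresponds to a class in $B\cap\br_1X$.
\end{proof}

We set $\mathcal Q=\{q_\beta\mid\beta\in B_0\}$ and define $E^{\mathcal Q}$ as in the introduction.

\begin{thm}\label{main}
Under the standing assumptions of this section, $X(\A_k^S)^{\br'_{1,S}}=\sigma^{-1}(\langle E\rangle)$. If \eqref{C} holds, then moreover
\[X(\A_k^S)^{\br'_S}=\sigma^{-1}(E^{\mathcal Q}),\qquad\cl X=\sigma^{-1}(E),\]
and assertions (a), (b) and (c) of Theorem~\ref{intromain} hold.
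\end{thm}
\begin{proof}
By \eqref{chain}, all three sets lie in the domain of $\sigma$. By Lemma~\ref{quadratic}, a point $x$ of this domain is orthogonal to $\br'_{1,S}X$ if and only if $\sigma(x)$ is killed by every linear form that vanishes on $E$. This is the first equality. Now assume \eqref{C}. Then $B=B_0$ by Lemma~\ref{B0}, and the same argument gives the second equality.

We turn to the third. A point of $X(k)$ lifts to $W(k)$, so by Proposition~\ref{sigma} its image under $\sigma$ lies in $E$. As $\sigma^{-1}(E)$ is closed and saturated, it contains $\cl X$.

Conversely, suppose that $\sigma(x)\in E$, and let $\mathcal U\subseteq X(\A_k^S)$ be an open saturated neighborhood of $x$. We must find a rational point in $\mathcal U$. Consider
\[O=\psi(\pi^{-1}\mathcal U)\times\prod_{v\in S_\R}\psi(W(k_v))\times\prod_{v\in S\setminus S_\R}R(k_v)\subseteq R(\A_k).\]
This set is open. It is $J$-stable, because $\psi$ is equivariant and $(G\times P)(k_v)^+$ maps onto $R(k_v)^+$ for archimedean $v$.

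Let $w\in W(\A_k^S)$ lift $x$. Since $\sigma(x)\in E$, there are $w_v\in W(k_v)$, for $v\in S_\R$, such that $(\psi(w_v))$ represents $\sigma(x)$. The point $(\psi(w),(\psi(w_v)),1)$ of $O$ has class $2\sigma(x)=0$ in $\mathcal C$. So $O$ meets $D$, and therefore contains some $z\in R(k)$. The fiber $Y_z$ then has points at the places of $S_\R$, and $Y_z(\A_k^S)\cap\pi^{-1}\mathcal U$ is nonempty, open and saturated. By Lemma~\ref{fibers}(c) it contains a rational point. The image of this point under $\pi$ lies in $X(k)\cap\mathcal U$.

Finally, $\sigma$ is surjective. The equalities in (a), (b) and (c) of Theorem~\ref{intromain} are therefore equivalent to $E=V$, $E=\langle E\rangle$ and $E=E^{\mathcal Q}$ respectively. These are the stated conditions. For (b), note that $\prod_v\delta_v(X(k_v))$ generates $\prod_v\langle\delta_v(X(k_v))\rangle$, because each factor contains $0$.
\end{proof}

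\begin{cor}
Assume \eqref{C}, and let $Z$ be $X(\A_k)^{\br}$ or $X(\A_k)^{\br_1}$. Then $\cl X=\widehat U\cdot\pr_S(Z)$. This set equals $\pr_S(Z)$ if and only if $k_v[X]^\times=k_v^\times$ for all $v\in S_f$.
\end{cor}
\begin{proof}
Let $w\in W(\A_k)$ lift $x\in Z$. By Lemma~\ref{brauer}(c) and Lemma~\ref{dual}, $\psi(w)\in D$. Hence $c(\pr_S(x))$ is the class of $(\delta_v(x_v))_{v\in S_\R}$, which lies in $E$. So $X(k)\subseteq\pr_S(Z)\subseteq\cl X$, and Theorem~\ref{closed}(a) gives the result.
\end{proof}

\begin{rmk}
Condition \eqref{star} holds if $S$ has no real place. It also holds if $H$ is commutative and $\Ho^1(k_v,\Gss)=1$ for all $v\in S_\R$. Indeed, in that case $H=M\times H_1$, and $(G\times P)/M\to R$ is a $\Gssu$-torsor that factors through $W$. So $\delta_v$ is surjective.
\end{rmk}

\subsection{Connected stabilizers and $S\subseteq\Omega_\infty$}

Suppose that $H$ is connected and $S\subseteq\Omega_\infty$. Then $B$ is the group of all Brauer classes that vanish at $o$. The finite group $B/B_0$ can now be nonzero, for instance for $\mathrm{SL}_n/\mathrm{SO}_n$ with $n\geq3$ \cite[\S1.6]{BD}, and $V$ has to be enlarged. Let
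\[\widetilde V=\{\chi\in\Hom(B,\Q/\Z)\mid\text{there is }a\in V\text{ with }\chi(\beta)=q_\beta(a)\text{ for all }\beta\in B_0\}.\]
The element $a$ is unique, since $\mathcal Q$ contains all linear forms. The resulting map $\widetilde V\to V$ is surjective, and each fiber has $[B:B_0]$ elements. Let $\widetilde E\subseteq\widetilde V$ be the set of characters $\beta\mapsto\sum_{v\in S}\inv_v\beta(x_v)$, where $x_v\in X(k_v)$.

\begin{thm}\label{arch}
Suppose that $H$ is connected and $S\subseteq\Omega_\infty$. The map $\tilde\sigma(x)=-\langle x,\cdot\rangle$ is a surjection $X(\A_k^S)^{\br_S}\to\widetilde V$ that lifts $\sigma$, and
\[\cl X=\tilde\sigma^{-1}(\widetilde E),\qquad X(\A_k^S)^{\br'_S}=\tilde\sigma^{-1}(\widetilde V\cap\langle\widetilde E\rangle).\]
Consequently:
\begin{itemize}
\item[(a)] $\cl X=X(\A_k^S)^{\br_S}$ if and only if $\#\widetilde E=[B:B_0]\cdot\#V$;
\item[(b)] $\cl X=X(\A_k^S)^{\br'_{1,S}}$ if and only if $\#\widetilde E=[B:B_0]\cdot\#\langle E\rangle$;
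\item[(c)] $\cl X=X(\A_k^S)^{\br'_S}$ if and only if $\widetilde E=\widetilde V\cap\langle\widetilde E\rangle$.
\end{itemize}
\end{thm}
\begin{proof}
By \eqref{formula}, $\tilde\sigma$ takes values in $\widetilde V$ and lifts $\sigma$. Let $\chi\in\widetilde V$ lie over $a$. By Proposition~\ref{sigma}, there are $z\in R(k)$ of class $a$ and $w\in Y_z(\A_k^S)$. Then $\chi-\tilde\sigma(\pi(w))$ is a character of $B/B_0$. By Lemma~\ref{B0}, it extends to $\br Y_z/\br k$. By Lemma~\ref{fibers}(b), we can make it zero by changing $w$ inside $Y_z$ at one finite place. So $\tilde\sigma$ is surjective.

Theorem~\ref{known}(a) and Theorem~\ref{closed}(a) give $\cl X=\pr_S(X(\A_k)^{\br})$, and this set is $\tilde\sigma^{-1}(\widetilde E)$ by definition. The group $B\cap\br'_SX$ is the annihilator of the finite group $\langle\widetilde E\rangle$, so its own annihilator is $\langle\widetilde E\rangle$. This gives the second equality. Assertions (a), (b) and (c) follow from the surjectivity of $\tilde\sigma$ and the first equality of Theorem~\ref{main}.
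\end{proof}

\subsection{Examples with prescribed $E$}

We show that $0\in E$ is the only constraint on the pair $(V,E)$. The construction extends the example for $\mathrm{SU}_{2,1}$ in \cite[Proposition~4.22]{dVZ}, for which the authors thank Borovoi.

\begin{prop}\label{universal}
Let $k=\Q$ and $S=\{\infty\}$, and let $E_0\subseteq\F_2^d$ contain $0$. There is a special unitary group $G$, satisfying strong approximation away from $S$, and a subgroup $H\simeq\mu_2^d$ such that for $X=G/H$ we have $V=\F_2^d$ and $E=E_0$, and $\mathcal Q$ consists of all quadratic forms on $V$.
\end{prop}
\begin{proof}
For each character $\chi\colon\F_2^d\to\{\pm1\}$, put $n_\chi=2\sum_{e\notin E_0}\chi(e)$. By Fourier inversion, $f(e)=\sum_\chi n_\chi\chi(e)$ equals $0$ on $E_0$ and $2^{d+1}$ elsewhere. Write $n_\chi=n_\chi^+-n_\chi^-$ with $n_\chi^\pm$ even and positive. Let $h_\chi$ be the diagonal hermitian form over $\Q(i)$ with $n_\chi^+$ entries $1$ and $n_\chi^-$ entries $-1$. Let $h$ be the orthogonal sum of the $h_\chi$, and put $G=\mathrm{SU}(h)$. The signature of $h$ (the number of positive entries minus the number of negative ones) is $f(0)=0$. So $G(\R)$ is not compact, and $G$ satisfies strong approximation away from $S$.

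Let $e\in\F_2^d$ act on the summand $h_\chi$ by the scalar $\chi(e)$. This action is faithful and has determinant $1$, so it defines a subgroup $H\simeq\mu_2^d$ of $G$. A rational number that is a square in every $\Q_p$ is a square. Hence $\Sha_S=0$ and $V=\Ho^1(\R,H)=\F_2^d$. The set $E$ is the kernel of $\Ho^1(\R,H)\to\Ho^1(\R,G)$. The image of $e$ corresponds to the orthogonal sum of the forms $\chi(e)h_\chi$, and it is trivial if and only if this form is isomorphic to $h$ over $\R$ (see \cite[Lemma~4.21]{dVZ}). The signature of this form is $f(e)$. Therefore $E=E_0$.

Take $P=\Gm^d$. Then $R=\Gm^d$, with coordinates $t_i$, and $\rho$ is the squaring map. The torsor $G\to X$ defines classes $\xi_1,\dots,\xi_d\in\Ho^1(X,\mu_2)$, and $\pi^*\xi_i$ is the square class of $\psi^*t_i$. The Brauer class $\beta=\xi_i\cup\xi_j$ thus satisfies $\pi^*\beta=\psi^*(t_i,t_j)$, and $q_\beta(a)=a_ia_j$. These monomials span the space of quadratic forms.
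\end{proof}

\begin{eg}\label{strict}
Let $e_1,\dots,e_5$ be the standard basis of $\F_2^5$, let $V_3=\langle e_1,e_2,e_3\rangle$, and take
\[E=\big(V_3\setminus\{e_1+e_2+e_3\}\big)\cup\{e_4\}.\]
The values of a quadratic form on $V_3$ sum to zero, so $e_1+e_2+e_3\in E^{\mathcal Q}$. The forms $a_5$, $a_1a_4$, $a_2a_4$ and $a_3a_4$ then show that $E^{\mathcal Q}=V_3\cup\{e_4\}$. The four sets in \eqref{chain} are thus the inverse images under $\sigma$ of sets with $8$, $9$, $16$ and $32$ elements. All three inclusions are strict.
\end{eg}

\subsection{Example of $\overline{X(k)}^S\subsetneq X(\A_k^S)^{\br_S}$ with trivial stabilizer}

\begin{eg}\label{quaternion}
Let $k=\Q$ and $S=\{\infty,3\}$, and let $X=G$ be the multiplicative group of the quaternion algebra $(-1,-1)$. The group $\Gss$ is simply connected and split at $3$. We can take $P=1$, and then $\psi\colon G\to R=\Gm$ is the reduced norm. Here $\Sha_S=0$ and $V=\R^\times/\R_{>0}$, while $E=\{0\}$ because real reduced norms are positive. By Theorem~\ref{main},
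\[\overline{X(\Q)}^S=X(\A_\Q^S)^{\br'_{1,S}}\subsetneq X(\A_\Q^S)^{\br_S}.\]
The strict inclusion can also be seen directly. An $S$-adelic point of reduced norm $-1$ is orthogonal to $\br_SX$, which comes from $\Gm$. The reduced norm of a rational point close to it would be a power of $3$ congruent to $-1$ modulo $8$, and there is no such power.

Proposition~5.1 of \cite{dVZ} asserts that the two ends of \eqref{chain} agree whenever $M$ injects into $\Gtor$. This example shows that a further condition is needed, because the fibers used in its proof may have no real point. By Theorem~\ref{main}, the exact condition is \eqref{star}. The example also shows that \eqref{star} cannot be read off from the single fiber $\Gssu/(\Gssu\cap H)$.
\end{eg}

\section{Remarks on the hypotheses}

We first compare the two closures. The difference between them depends only on the torus $T$ of \S\ref{sec:closed}.

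\begin{prop}\label{bullet}
Let $X=G/H$ with $H$ arbitrary, and suppose that $\Gsc$ satisfies strong approximation away from $S$. Then $\overline{X(k)}^S=\cl X$ if and only if $\overline{T(k)}^S=\cl T$. In particular, the two closures of $X(k)$ agree if $\overline k[X]^\times=\overline k^\times$, for example if $G$ is semisimple.
\end{prop}
\begin{proof}
The condition on $T$ means that $T(k_v)^+\subseteq\overline{T(k)}^S$ for all archimedean $v\notin S$. It is necessary, because $\phi$ maps the component of $o$ in $X(k_v)$ onto $T(k_v)^+$.

Suppose that it holds. An isogeny $T\to T'$ shows that it holds for $T'$ too. The group $\Gscu$ satisfies strong approximation away from $S$, being the product of $\Gsc$ and an affine space. So the closure of $\widetilde G(k)$ in $\widetilde G(\A_k^S)$ contains $\widetilde G(k_v)^+$ for all archimedean $v\notin S$. The set $\overline{X(k)}^S$ is stable under this closure, and is therefore saturated.
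\end{proof}

For commutative stabilizers, the strong approximation hypothesis in Theorem~\ref{intromain} is itself necessary for each of the equalities in (a), (b) and (c).

\begin{prop}
Suppose that $H$ is commutative and that $\Gsc$ does not satisfy strong approximation away from $S\cup\Omega_\infty$. Then $\cl X\neq X(\A_k^S)^{\br'_S}$.
\end{prop}
\begin{proof}
By \cite[Theorem~7.12]{PR}, $G$ has a $k$-simple adjoint quotient $G'$ that is compact at every place of $S\cup\Omega_\infty$. As $G'$ is anisotropic, the image $H'$ of $H$ has no unipotent part, so it is of multiplicative type. Thus $X'=G'/H'$ is affine of positive dimension, and $X'(k)$ is closed in $X'(\A_k)$. For $v\in S\cup\Omega_\infty$, the space $X'(k_v)$ is a finite union of compact orbits. Hence $X'(k)$ is closed in $X'(\A_k^{S\cup\Omega_\infty})$, and the image of $\cl X$ in this space is countable. On the other hand, by the proof of Theorem~\ref{closed}(a), the set $X(\A_k^S)^{\br'_S}$ contains $\Gscu(\A_k^S)\cdot o$, whose image is uncountable.
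\end{proof}

Some restriction on $H$ is needed in Theorem~\ref{intromain}. Demarche \cite{Demarche} constructed spaces with finite noncommutative stabilizers over totally imaginary fields, where $V=0$, for which the Brauer-Manin obstruction does not explain the failure of strong approximation. For stabilizers that are not of type (ssumult), Theorem~\ref{closed}(b) still describes $\cl X$, but we do not obtain a criterion for equality in \eqref{chain}. The same is true for disconnected stabilizers when \eqref{C} fails.

\end{document}
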